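\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{base}{}[section]
\newenvironment{theorem}{\begin{base}{\bf Theorem.}}{\end{base}}
\newenvironment{proposition}{\begin{base}{\bf Proposition.}}{\end{base}}
\newenvironment{lemma}{\begin{base}{\bf Lemma.}}{\end{base}}
\newenvironment{corollary}{\begin{base}{\bf Corollary.}}{\end{base}}
\newenvironment{conjecture}{\begin{base}{\bf Conjecture.}}{\end{base}}
\newenvironment{definition}{\begin{base}{\bf Definition.}\rm}{\end{base}}
\newenvironment{setup}{\begin{base}{\bf Setup.}\rm}{\end{base}}
\newenvironment{example}{\begin{base}{\bf Example.}\rm}{\end{base}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
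\newcommand{\sK}{\mathcal K}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alb}{Alb}

\title{Pluriclosed manifolds with nef anticanonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold whose anticanonical bundle is nef. If $X$ is K\"ahler, its Albanese map is known to be locally trivial. We prove that it is enough for $X$ to carry a pluriclosed metric and for one smooth fibre to be K\"ahler. Examples show that neither condition can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold with nef anticanonical bundle, and denote by $\pi\colon X\to T$ its Albanese map. This paper asks how much of the K\"ahler hypothesis is needed in the following problem of Demailly, Peternell and Schneider.

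\begin{conjecture}\label{conj} \cite{DPS94,CH17}
If $X$ is K\"ahler, then $\pi$ is a submersion. It is locally trivial when its general fibre is simply connected.
\end{conjecture}

Cao and H\"oring \cite{CH17} proved local triviality when the general fibre is weak Fano. The projective case was settled by Cao \cite{Cao19}, and the method was extended to other fibrations in \cite{CH19,CCM21}. After the partial results of \cite{MW23,NW23}, the K\"ahler case was completed by Matsumura, Wang, Wu and Zhang. They treat K\"ahler generalised klt pairs. For manifolds their result is the following; with the Beauville--Bogomolov decomposition it shows that $\pi$ is always locally trivial.

\begin{theorem}\label{thmMWWZ} \cite[Cor.~1.6]{MWWZ}
Let $F$ be a compact K\"ahler manifold with $-K_F$ nef. There is a locally constant, in particular smooth, fibration $F\to S$ with rationally connected fibres onto a compact K\"ahler manifold with $c_1(S)=0$.
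\end{theorem}

For arbitrary compact complex manifolds $\pi$ need not even be surjective \cite[Appendix]{Wu21}; see \cite{FGSW} for results in Fujiki's class $\sC$. We consider manifolds with a \emph{pluriclosed} metric, that is, a Hermitian metric $\omega$ with $\partial\db\omega=0$. They include all compact K\"ahler manifolds, all compact complex surfaces and many nilmanifolds. A non-K\"ahler pluriclosed manifold is never in class $\sC$ \cite{Chi14}.

\begin{theorem}\label{thmmain}
Let $X$ be a compact complex manifold with a pluriclosed metric such that $-K_X$ is nef. Let $X\to Y\to T$ be the Stein factorisation of the Albanese map $\pi$. Suppose that one smooth fibre of $X\to Y$ is K\"ahler, or only in class $\sC$.

Then $\pi$ is surjective, has connected fibres and is locally trivial in the analytic topology.
\end{theorem}

Curves, surfaces with even $b_1$ \cite{Lam99} and manifolds with a big line bundle are in class $\sC$. So the main theorem of \cite{CH17} extends to pluriclosed manifolds:

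\begin{corollary}
Let $X$ be a compact pluriclosed manifold with $-K_X$ nef, and let $F$ be a component of a general fibre of $X\to\pi(X)$. Then $\pi$ is a locally trivial fibration if $-K_F$ is big, if $\dim F\le1$, or if $F$ is a surface with even first Betti number.
\end{corollary}

We deduce Theorem \ref{thmmain} from a relative statement, in which nothing is required of the base.

\begin{theorem}\label{thmrelative}
Let $f\colon X\to Y$ be a fibration between compact complex manifolds such that $-K_{X/Y}$ is nef. Suppose that there is a pluriclosed form $\omega$ on $X$ such that $\omega+f^*\omega_Y>0$ for some Hermitian metric $\omega_Y$. If one smooth fibre is in class $\sC$, then $f$ is locally trivial in the analytic topology.
\end{theorem}

The proof starts from the observation that $\omega$ determines a K\"ahler class on each K\"ahler fibre, and that the logarithm of its volume is plurisuperharmonic on the base. It follows that all smooth fibres are K\"ahler and that the class is flat. This makes the relevant cycle spaces compact, and Theorem \ref{thmMWWZ}, applied to the fibres, yields a factorisation $X\dashrightarrow Z\to Y$. Following \cite{CH17,Cao19,CH19}, we then show that suitable direct images for the first map are numerically flat.

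In the K\"ahler case one concludes with Simpson's flat connection on these bundles. That tool is not available here (cf.\ \cite[Question~5.4]{CDM26}), and the local constancy which it provides is false: the Albanese map of a primary Kodaira surface has no holomorphic connection. We use instead that morphisms of numerically flat bundles have constant rank. Singular fibres, near which no K\"ahler metric is given, are excluded by the negativity lemma applied to Aeppli classes.

Both hypotheses of Theorem \ref{thmmain} are needed.

\begin{theorem}\label{thmexamples}
There are compact complex manifolds $X$ with $-K_X$ nef whose Albanese map is a submersion onto an elliptic curve but is not locally trivial, of each of the following kinds:
\begin{enumerate}[(i)]
\item $X$ is a pluriclosed fourfold with trivial canonical bundle;
\item $X$ is a sixfold, and $\pi$ is locally projective with rationally connected fibres.
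\end{enumerate}
\end{theorem}

By (ii) the second part of Conjecture \ref{conj} fails if $X$ is K\"ahler only locally over $T$. We do not know whether the first part holds for pluriclosed manifolds with non-K\"ahler fibres, and we do not treat singular spaces.

\begin{center}
{\bf Notation and terminology}
\end{center}

Manifolds are connected. A fibration is a proper surjective holomorphic map with connected fibres between normal spaces. Its smooth fibres are those over the smooth points of the base above which it is a submersion. A smooth fibration with isomorphic fibres is locally trivial \cite{FG65}. Line bundles are often written additively, and a metric with local weights $\varphi$ has curvature $dd^c\varphi$. A line bundle on a compact Hermitian manifold $(M,\omega_M)$ is nef if for every $\varepsilon>0$ it has a smooth metric with curvature $\ge-\varepsilon\omega_M$.

A smooth real $(1,1)$-form $\omega$ is pluriclosed if $\partial\db\omega=0$. The Aeppli group $H^{1,1}_A(M,\R)$ consists of these forms modulo the forms $\partial\bar u+\db u$, with $u$ of type $(1,0)$. Aeppli classes have a degree on compact curves. If $M$ is compact K\"ahler, the $\partial\db$-lemma identifies $H_A^{1,1}(M,\R)$ with $H^{1,1}(M,\R)$. We use the following criterion.

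\begin{theorem}\label{thmchiose} \cite{DP04,Chi14}
A compact complex manifold is in class $\sC$ if and only if it carries a closed $(1,1)$-current dominating a Hermitian metric. If it also has a pluriclosed metric, it is K\"ahler.
\end{theorem}

For a fibration $X\to Y$ with $X$ compact, $\mathcal B(X/Y)$ is Barlet's space \cite{Bar75} of cycles contained in fibres. The volume is continuous on it, and by Bishop's theorem a closed subset of bounded volume is compact.

\section{The K\"ahler class of the fibres}

In this section we turn a pluriclosed form into a polarisation of the smooth fibres. The canonical bundle plays no role.

\begin{setup}\label{setup}
Let $f\colon X\to Y$ be a fibration from a compact complex manifold onto a normal space. Let $\omega$ be a pluriclosed form on $X$ such that $\omega+f^*\omega_Y>0$ for some smooth $(1,1)$-form $\omega_Y$ on $Y$. Suppose that one smooth fibre is in class $\sC$. We denote by $Y^0\subset Y$ the locus of smooth fibres and by $n$ their dimension.
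\end{setup}

\begin{proposition}\label{propflat}
In Setup \ref{setup}, every smooth fibre $X_y$ is K\"ahler. The Aeppli class $s(y)$ of $\omega|_{X_y}$ is a K\"ahler class, and $s$ is a flat section of $R^2f_*\R$ over $Y^0$.
\end{proposition}

We first consider a single fibre. The proof of (iii) below is an argument of Chiose \cite{Chi16} in the form given by Popovici \cite{Pop16}.

\begin{lemma}\label{lemmafibre}
Let $M$ be a compact K\"ahler manifold of dimension $n\ge1$, and let $s\in H^{1,1}(M,\R)$ be the class of a pluriclosed metric $\omega$. Then
\begin{enumerate}[(i)]
\item $s$ is a K\"ahler class;
\item $\int_M\omega^n\le s^n$;
\item $s$ contains a closed current $\Theta\ge\omega/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \cite{DP04}, a class $\alpha$ is nef if $\int_V\alpha\wedge\kappa^{\dim V-1}\ge0$ for all positive-dimensional subvarieties $V$ and all K\"ahler forms $\kappa$. These integrals can be computed with any pluriclosed representative. Hence $s-\varepsilon[\kappa]$ is nef as soon as $\omega\ge\varepsilon\kappa$.

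(ii) By Yau's theorem there is a K\"ahler form $\eta\in s$ with $\eta^n=c\,\omega^n$ for a constant $c$. The arithmetic-geometric mean inequality gives $s^n=\int\omega\wedge\eta^{n-1}\ge c^{-1/n}s^n$, so $c\ge1$.

(iii) By Lamari's criterion \cite{Lam99}, a smooth real $(1,1)$-form $\beta$ satisfies $\beta+dd^c\varphi\ge0$ for some distribution $\varphi$ if $\int\beta\wedge\gamma^{n-1}\ge0$ for all Gauduchon metrics $\gamma$. Given $\gamma$, the number $\int\eta\wedge\gamma^{n-1}$ does not depend on the K\"ahler form $\eta\in s$. Choose $\eta$ such that $\eta^n$ is a constant multiple of $\omega\wedge\gamma^{n-1}$. The pointwise inequality $\operatorname{tr}_\gamma\omega\le\operatorname{tr}_\gamma\eta\cdot\operatorname{tr}_\eta\omega$ and Cauchy--Schwarz give
$$
s^n\int\omega\wedge\gamma^{n-1}\le n\int\eta\wedge\gamma^{n-1}\int\omega\wedge\eta^{n-1}=n\,s^n\int\eta\wedge\gamma^{n-1}.
$$
So the criterion applies to $\eta-\omega/n$.
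\end{proof}

\begin{proof}[Proof of Proposition \ref{propflat}]
We may suppose $n\ge1$. The set $\Omega\subset Y^0$ of K\"ahler fibres is open, and it is non-empty by Theorem \ref{thmchiose}. For $y\in\Omega$ put $v(y)=s(y)^n$.

{\em Step 1. The function $-\log v$ is plurisubharmonic on $\Omega$.}
Restrict $f$ to a small disc in $\Omega$ with coordinate $t$. On each fibre $\partial\omega$ is closed and $\partial$-exact, hence $\partial\db$-exact. The Green operators of a smooth family of K\"ahler metrics depend smoothly on $t$. So there is a smooth $(1,0)$-form $u$ on the total space such that $\omega'=\omega+\partial\bar u+\db u$ is closed on every fibre. It represents $s(t)$ there.

The $(2,1)$-form $\partial\omega'$ is closed and vanishes on the fibres. Thus
$$
\partial\omega'=dt\wedge\phi+d\bar t\wedge\psi,
$$
where $\phi$ and $\psi$ have types $(1,1)$ and $(2,0)$ and are closed on the fibres. Let $a=[\phi]\in H^{1,1}$ and $b=[\bar\psi]\in H^{0,2}$, and let $\nabla$ be the Gauss--Manin connection. Since $d\omega'=\partial\omega'+\overline{\partial\omega'}$ and $d\partial\omega'=0$, we have
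$$
\nabla_ts=a+b,\qquad \nabla_{\bar t}\,a=\nabla_t\bar b.
$$
By type $s^{n-1}\bar b=0$, and differentiating gives $s^{n-1}\nabla_t\bar b=-(n-1)s^{n-2}b\bar b$. Therefore
$$
\partial_tv=n\,s^{n-1}a,\qquad
\partial_{\bar t}\partial_tv=n(n-1)\,s^{n-2}(a\bar a-b\bar b).
$$
Write $a=\lambda s+a_0$ with $s^{n-1}a_0=0$. We obtain
\begin{equation}\label{eqvolume}
-\partial_{\bar t}\partial_t\log v=n|\lambda|^2+\frac{n(n-1)}{v}\bigl(s^{n-2}b\bar b-s^{n-2}a_0\bar a_0\bigr).
\end{equation}
By the Hodge--Riemann relations for the K\"ahler class $s$, the right hand side is non-negative, and it vanishes only if $a=b=0$.

{\em Step 2. The function $v$ tends to $+\infty$ at the boundary of $\Omega$ in $Y^0$.}
Suppose that $y_j\in\Omega$ tends to $y\in Y^0$ and that $v(y_j)$ is bounded. Choose a K\"ahler form $\eta_j$ and a closed current $\Theta_j\ge\omega/n$ in $s(y_j)$. Lemma \ref{lemmafibre}(ii), applied to $\eta_j+\omega$, gives
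$$
n\int_{X_{y_j}}\eta_j\wedge\omega^{n-1}\le2^nv(y_j).
$$
The normalised Gauduchon metrics $\gamma_j$ conformal to $\omega|_{X_{y_j}}$ converge to the one on $X_y$, so they are uniformly equivalent to $\omega$. Hence the masses $\int\Theta_j\wedge\gamma_j^{n-1}=\int\eta_j\wedge\gamma_j^{n-1}$ are bounded. In a differentiable trivialisation, a subsequence converges to a closed $(1,1)$-current $\Theta\ge\omega/n$ on $X_y$. Theorem \ref{thmchiose} shows that $y\in\Omega$.

{\em Step 3. Conclusion.}
By the first two steps, $-\log v$ extended by $-\infty$ is plurisubharmonic on $Y^0$. It is bounded above: we have $v(y)\ge\int_{X_y}\omega^n$, and by Lelong's theorem the volumes of compact $n$-dimensional subvarieties of $X$ have a positive lower bound. So it extends to the compact normal space $Y$ and is constant. Thus $\Omega=Y^0$, and \eqref{eqvolume} gives $\nabla s=0$.
\end{proof}

For $n=1$, Step 1 is the known fact that the area of curves for a pluriclosed metric is pluriharmonic, cf.\ \cite{Iva04}.

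\begin{corollary}\label{corcompact}
In Setup \ref{setup}, let $\mathcal H$ be an irreducible component of $\mathcal B(X/Y)$ containing a smooth reduced cycle that lies in a smooth fibre. Then $\mathcal H$ is compact.
\end{corollary}

\begin{proof}
The cycles $C$ in a dense Zariski open subset of $\mathcal H$ are smooth, reduced and contained in smooth fibres. Let $d$ be their dimension. This subset is connected and $s$ is flat, so $s^d\cdot C$ is constant on it. By Lemma \ref{lemmafibre}(ii) this constant bounds $\int_C\omega^d$. Hence the volume is bounded on $\mathcal H$.
\end{proof}

\section{Numerically flat bundles}

In this section we show how numerical flatness forces the fibres of a family to be isomorphic, without using connections. Let $M$ be a compact complex manifold. Degrees and slopes $\mu$ refer to a Gauduchon metric $\omega_M$.

\begin{definition}
A vector bundle on $M$ is \emph{numerically flat} if it has a filtration by subbundles with Hermitian flat quotients.
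\end{definition}

This agrees with the usual notion by \cite[Thm.~1.18]{DPS94} and \cite[Thm.~5.3]{CDM26}, but we do not need that fact. The class is stable under pull-backs, extensions, duals, tensor products, and symmetric and exterior powers.

Let $\sE$ be a torsion-free sheaf and $\theta$ a continuous real $(1,1)$-form. We write $\sE\succeq\theta$ if for every $\varepsilon>0$ there is a singular Hermitian metric $h_\varepsilon$ on the locally free locus of $\sE^*$, non-degenerate almost everywhere, such that
$$
dd^c\log|u|^2_{h_\varepsilon}\ge\theta-\varepsilon\omega_M
$$
for all non-zero local sections $u$ of $\sE^*$. This relation is compatible with tensor products and exterior powers, and passes to the target of a generically surjective morphism \cite[Sect.~2]{PT18}. Taking determinants, it implies $\mu(\sE)\ge\int\theta\wedge\omega_M^{\dim M-1}$. A numerically flat bundle is $\succeq0$, as one sees by rescaling the metrics on the graded pieces.

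\subsection{A flatness criterion}

For K\"ahler manifolds, results like the next one are in \cite{Wu22,CDM26}. Its last step is taken from \cite{Wu22}.

\begin{proposition}\label{propcriterion}
A reflexive sheaf $\sE$ with $\sE\succeq0$ and $\deg\sE\le0$ is a numerically flat vector bundle.
\end{proposition}

\begin{proof}
We argue by induction on the rank $\rho$. Let $\sS=\sE^*$. It is locally free on an open set $M'$ whose complement has codimension at least three.

{\em Step 1. A limit metric.}
The functions $\log|u|^2_{h_\varepsilon}$ extend across $M\setminus M'$ as quasi-plurisubharmonic functions. Cover $M$ by finitely many open sets $U_i$ such that $\sS$ is generated near $\overline{U_i}$ by finitely many sections $u_{ij}$. Rescale $h_\varepsilon$ so that $\max_{i,j}\sup_{U_i}|u_{ij}|_{h_\varepsilon}=1$. Then every local section has locally bounded norm, uniformly in $\varepsilon$. By the compactness of plurisubharmonic functions, a subsequence converges almost everywhere to a semipositive Hermitian form $h$ such that $\log|\cdot|_h^2$ is plurisubharmonic on the total space of $\sS|_{M'}$. It is not identically $-\infty$, by Hartogs' lemma.

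The set $\mathcal N$ of points of this total space near which $|\cdot|_h^{-2\rho}$ is not integrable is an analytic cone, since multiplier ideals are coherent. By the theorems of Ohsawa--Takegoshi and Fubini, for almost every $x$ its fibre is the non-integrability locus of $|\cdot|_{h(x)}^{-2\rho}$, which is $\ker h(x)$. Let $\sK\subset\sS|_{M'}$ be the annihilator of the linear forms vanishing on the components of $\mathcal N$ that dominate $M'$. It is a saturated subsheaf of rank $k<\rho$ whose fibre is $\ker h(x)$ almost everywhere. By Levi's extension theorem it extends to a saturated subsheaf of $\sS$. Put $\sQ=\sS/\sK$.

The metrics $h_\varepsilon$ show that $\sK^*\succeq0$, so $\deg\sK\le0$. The form $h$ induces a seminegatively curved singular metric on $\sQ$, so $\deg\sQ\le0$. As $\deg\sS\ge0$, both degrees are zero.

{\em Step 2. $\sK$ is a subbundle over $M'$.}
Suppose $k>0$, and let $\sigma\colon\det\sK\to\bigwedge^k\sS$ be the natural map. The weights $\log|\sigma|^2_{h_\varepsilon}$ define a metric on $\det\sK^*$ with curvature $\Theta_\varepsilon\ge-k\varepsilon\omega_M$. Since $\deg\sK=0$, the positive current $\Theta_\varepsilon+k\varepsilon\omega_M$ has mass $O(\varepsilon)$. So the Lelong numbers of $\Theta_\varepsilon$ are $O(\varepsilon)$. At a zero of $\sigma$ in $M'$ the Lelong number would be at least one, because $h_\varepsilon$ is locally bounded. Thus $\sigma$ has no zero in $M'$.

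{\em Step 3. Conclusion.}
Since $\deg\sQ=0$, the metric induced by $h$ on $\det\sQ$ is flat. A semipositively curved singular metric with flat determinant is smooth and flat \cite[Thm.~5.2]{CP17}. Hence $\sQ|_{M'}$ is Hermitian flat, and it extends to a Hermitian flat bundle $Q$ on $M$. The reflexive sheaf $\sK$ is numerically flat by induction. The class of $\sS|_{M'}$ in $H^1(M',\Hom(Q,\sK))$ extends to $M$, because the complement has codimension at least three \cite{Sch61}. So the reflexive sheaf $\sS$ is an extension of $Q$ by $\sK$.
\end{proof}

\begin{corollary}\label{corabelian}
A morphism between numerically flat bundles has constant rank. Its kernel, image and cokernel are numerically flat.
\end{corollary}

\begin{proof}
A non-zero section of a numerically flat bundle induces a non-zero section of a Hermitian flat graded piece. The norm of the latter is plurisubharmonic, hence constant, so the section has no zero. Applying this to the exterior powers of a morphism $E\to E'$ shows that its rank is constant. The image is a quotient of $E$ and a subbundle of $E'$, so it has degree zero. Now Proposition \ref{propcriterion} applies to the image, the cokernel and the dual of the kernel.
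\end{proof}

\subsection{Numerically flat families}

\begin{definition}
A \emph{numerically flat family} over $M$ is a subspace of $\PP(V)$ defined by a subbundle of equations $I\subset S^dV$, where $V$ and $I$ are numerically flat.
\end{definition}

\begin{proposition}\label{propisom}
Let $S$ and $B$ be compact complex manifolds, and let $W$ be a numerically flat family over $S\times B$. Then all the fibres of $W\to B$ are isomorphic.
\end{proposition}

\begin{proof}
Let $q\colon S\times B\to B$ be the projection. We claim that if $E$ is numerically flat, so are all $R^iq_*E$. If $E$ comes from an irreducible unitary representation of $\pi_1(S)\times\pi_1(B)$, then $E=E_1\boxtimes E_2$ with Hermitian flat factors, and $R^iq_*E=H^i(S,E_1)\otimes E_2$. The general case follows from the long exact sequence and Corollary \ref{corabelian}. In particular all these sheaves are locally free and commute with base change.

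Fix $b_0\in B$. Let $V_0$ and $I_0$ be the restrictions of $V$ and $I$ to $S\times\{b_0\}$, pulled back to $S\times B$. The bundles
\begin{gather*}
H=q_*\Hom(V,V_0),\qquad H'=q_*\Hom(I,S^dV_0/I_0),\\
H''=q_*\Hom(\det V,\det V_0)
\end{gather*}
are numerically flat, and $H''$ has rank one. For $\phi\in H_b$, the condition $(S^d\phi)(I)\subset I_0$ is given by equations of degree $d$, namely by the fibre at $b$ of a morphism $H'^*\to S^dH^*$. The determinant is given by a morphism $H''^*\to S^\rho H^*$, where $\rho=\rk V$. If $\det\phi\ne0$, then $\phi$ is an isomorphism on all of $S$ by Corollary \ref{corabelian}.

By the Nullstellensatz, the equations have no solution $\phi\in H_b$ with $\det\phi\neq0$ if and only if, for some $k$, the two morphisms
$$
H'^*\otimes S^{k\rho-d}H^*\to S^{k\rho}H^*,\qquad
(H'^*\otimes S^{k\rho-d}H^*)\oplus(H''^*)^{\otimes k}\to S^{k\rho}H^*
$$
have the same rank at $b$. By Corollary \ref{corabelian} this condition does not depend on $b$. At $b_0$ the identity is an invertible solution. So there is one for every $b$, and it identifies $W_b$ with $W_{b_0}$.
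\end{proof}

\section{Families of leaves}

The goal of this section is a criterion for a foliation with compact general leaves to be regular. We will apply it twice.

\begin{setup}\label{setupleaves}
In Setup \ref{setup}, let $Z$ be the normalisation of a compact irreducible subset of $\mathcal B(X/Y)$, parametrising cycles $C_z$ of dimension $r$. Let $\overline W\subset Z\times X$ be the support of the universal family. Suppose that over a dense Zariski open set $Y^1\subset Y^0$ the map $\overline W\to X$ is an isomorphism, and that the induced maps
$$
X\stackrel{g}{\dashrightarrow}Z\stackrel{h}{\longrightarrow}Y
$$
are smooth fibrations there. Let $\sF\subset T_X$ be the saturated subsheaf extending $\ker dg$. A point of $X$ is \emph{regular} if $\det\sF\to\bigwedge^rT_X$ does not vanish at it, that is, if $\sF$ is a subbundle near it.
\end{setup}

Let $B\to Z$ be a surjective map from a compact complex manifold. The \emph{family of leaves over $B$} is the normalisation $W$ of $\overline W\times_ZB$, with its maps $q\colon W\to B$ and $p\colon W\to X$. The map $q$ is an equidimensional fibration, and $p$ is finite on its fibres. We call the family \emph{reduced} if $q$ is smooth outside a subset of codimension at least two in $W$.

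Kawamata's covering trick has the following substitute.

\begin{lemma}\label{lemmareduced}
Every $B\to Z$ as above is dominated by a compact complex manifold over which the family of leaves is reduced.
\end{lemma}

\begin{proof}
After a modification, $q$ is smooth over the complement of a simple normal crossing divisor $\sum D_i$. Let $k$ be a common multiple of the multiplicities of the divisors $q^*D_i$. Divide the complement of the zero section in $\sO(D_1)$ by multiplication by $2$. We obtain a compact elliptic bundle over $B$, on which the pull-back of $\sO(D_1)$ is defined by a character $\Z\to\C^*$. This line bundle has a $k$-th root, so we can form the cyclic cover of degree $k$ branched along the preimage of $D_1$.

Repeating this for each $D_i$, we get a compact manifold over $B$. Locally the map is a projection followed by the extraction of $k$-th roots of the equations of the $D_i$. At a general point of a component of $q^*D_i$, the map $q$ has the form $t_1=w_1^m$, $t_j=w_j$ for $j\ge2$, with $m$ dividing $k$. The normalised base change by $t_1=\tau^k$ is smooth there.
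\end{proof}

Let $W\to B$ be reduced, and let $W^\circ\subset W$ be the open set where $q$ is smooth and $p$ is an immersion on its fibres. A finite map is generically an immersion, so $W\setminus W^\circ$ has codimension at least two. On $W^\circ$ the line bundle $\det T_{W/B}$ is a subbundle of $p^*\bigwedge^rT_X$, and by continuity it contains the image of $p^*\det\sF$. Thus
\begin{equation}\label{eqpfaff}
-K_{W/B}=p^*\det\sF+G\qquad\text{on }W^\circ,
\end{equation}
where $G$ is an effective divisor that does not dominate $B$. For algebraic foliations this divisor is used in \cite{AD13,Dru17}.

\begin{proposition}\label{propregular}
In Setup \ref{setupleaves}, let $W\to B$ be a reduced family of leaves with $G=0$. Let $W^\flat\to B$ be a locally trivial fibration. Suppose that there is a bimeromorphic map $W\dashrightarrow W^\flat$ over $B$ that contracts no divisor and is an isomorphism over a dense Zariski open subset of $B$.

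Then this map is an isomorphism. Moreover $\sF$ is regular, $g$ is holomorphic, its fibres are the leaves of $\sF$, and $p$ induces an \'etale map from each fibre of $q$ onto a leaf.
\end{proposition}

\begin{proof}
{\em Step 1. We have $W\simeq W^\flat$.}
Let $\alpha\colon\widetilde W\to W^\flat$ be a sequence of blow-ups with smooth centres, not dominating $B$, such that $\beta\colon\widetilde W\to W$ is holomorphic. Under such a blow-up $H^{1,1}_A$ is enlarged exactly by the class of the exceptional divisor \cite{Ste21}. Hence
$$
\beta^*p^*[\omega]=\alpha^*\gamma-[E],
$$
with $\gamma\in H^{1,1}_A(W^\flat,\R)$ and $E$ an $\alpha$-exceptional real divisor. Over a dense Zariski open subset of $B$, the class $\gamma|_{W^\flat_b}$ is a restriction of $s$. By Proposition \ref{propflat} it is K\"ahler and locally constant there. It depends continuously on $b$, so in a local trivialisation of $W^\flat$ it is constant. Thus $\gamma$ is K\"ahler on every fibre. Also $p^*\omega$ has positive degree on every curve in a fibre of $q$.

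It follows that $-E$ is $\alpha$-nef and $E$ is $\beta$-nef. Since $W\dashrightarrow W^\flat$ contracts no divisor, $E$ is also $\beta$-exceptional. The negativity lemma (\cite[Lemma~3.39]{KM98}, \cite[Sect.~1]{Wan21}) gives $E\ge0$ and $E\le0$. So $\alpha$ and $\beta$ contract the same curves. The fibres of both maps are connected by chains of curves, hence $W\simeq W^\flat$.

{\em Step 2. The map $g$ is holomorphic.}
Now $q$ is smooth, and the isomorphism $p^*\det\sF\simeq\det T_{W/B}$ extends to $W$. Therefore $p(w)$ is regular if and only if $p$ is an immersion at $w$ on the fibre through $w$. Every support $|C_z|$ has the form $p(W_b)$. So it is irreducible, contains regular points, and is tangent to $\sF$. If it contains a regular point $x$, it contains the germ of the leaf at $x$ and is determined by $x$. As $Z$ is compact, only finitely many multiples of this subvariety occur. Thus $\overline W\to X$ has finite fibres over the regular points.

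Suppose that $\overline W\to X$ is not finite. The exceptional set of a modification of a manifold has pure codimension one \cite{GR55}. So $\overline W$ contains a divisor covered by positive-dimensional fibres of $\overline W\to X$. This divisor does not dominate $Z$, hence it contains a whole fibre $\{z\}\times|C_z|$. This is impossible, since $|C_z|$ has regular points. Therefore $\overline W\simeq X$.

{\em Step 3. The foliation is regular.}
Fix $z\in Z$, a regular point $x\in|C_z|$, and a small transversal $\Sigma$ to $\sF$ at $x$. We may suppose that $\Sigma$ is finite over a neighbourhood of $z$. Let $\Gamma$ be the normalisation of $X\times_Z\Sigma$. A foliation chart $\Delta^r\times\Sigma$ lifts to an open subset $\Gamma'\subset\Gamma$ that meets every fibre of $\Gamma\to\Sigma$. On $\Gamma'$ and over $Y^1$, the map $\Gamma\to X$ is \'etale and $\Gamma\to\Sigma$ is smooth.

Put $B_\Sigma=p^{-1}(\Sigma)$. Over regular points $p$ immerses the fibres of $q$ transversally to $\Sigma$, so $B_\Sigma$ is \'etale over $B$. It is proper and surjective over $\Sigma$. We have a finite map
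\begin{equation}\label{eqgamma}
W\times_BB_\Sigma\longrightarrow\Gamma\times_\Sigma B_\Sigma,
\end{equation}
which is an isomorphism over a dense open subset of $B_\Sigma$. It is surjective, because the equidimensional map $\Gamma\to\Sigma$ is open. So the fibres of $\Gamma\to\Sigma$ are irreducible.

By the purity of the branch locus \cite[Ch.~4]{Fis76}, the set where $\Gamma\to X$ is not \'etale is a divisor. It does not dominate $\Sigma$, so it is a union of fibres. It misses $\Gamma'$, hence it is empty. Thus $\Gamma$ is smooth, and flat over $\Sigma$. Now $\Gamma\times_\Sigma B_\Sigma$ is Cohen--Macaulay and smooth in codimension one, so it is normal and \eqref{eqgamma} is an isomorphism. Hence $\Gamma\to\Sigma$ is smooth. Its relative tangent bundle is the pull-back of $\sF$, so $\sF$ is regular along $|C_z|$. The last assertion follows from the beginning of Step 2.
\end{proof}

\section{Positivity of direct image sheaves}

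In this section we treat rationally connected leaves. We need the following result of P\u aun and Takayama.

\begin{theorem}\label{thmPT} \cite[Thm.~1.1 and Sect.~5]{PT18}
Let $q\colon M\to B$ be a projective fibration between compact complex manifolds, and let $\theta$ be a continuous real $(1,1)$-form on $B$. Let $L$ be a line bundle with a singular metric $e^{-\varphi}$ of curvature $\ge q^*\theta$. Suppose that $e^{-\varphi/m}$ is locally integrable and that $q_*(mK_{M/B}+L)\neq0$. Then $mK_{M/B}+L$ has a singular metric of curvature $\ge q^*\theta$, and $q_*(mK_{M/B}+L)\succeq\theta$.
\end{theorem}

In \cite{PT18} one has $\theta=0$, and the base is any complex manifold. The metrics are defined fibrewise and commute with adding a function on $B$ to $\varphi$. So the version above follows by approximating $\theta$ from below, near each point, by forms $dd^c\psi$.

\begin{proposition}\label{propRC}
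In Setup \ref{setupleaves}, suppose that the fibres $R$ of $g$ over $Y^1$ are rationally connected. Suppose that $\det\sF=N+P$, where $N$ is nef with $N|_R\simeq-K_R$, and $P$ has a singular metric with semipositive curvature.

Then this metric is smooth and flat, $Z$ is a manifold, and $g\colon X\to Z$ is a smooth numerically flat family.
\end{proposition}

\begin{proof}
{\em Step 1. A projective model.}
A fibre $R$ is projective with $H^1(\sO_R)=H^2(\sO_R)=0$. So a very ample line bundle on $R$ without higher cohomology extends to the neighbouring fibres $C_z$, together with a smooth member $D_z$ of its linear system. By Corollary \ref{corcompact}, the pairs $(D_z,z)$ lie in a compact irreducible analytic family of pairs $(D,z)$ with $|D|\subset|C_z|$. By Lemma \ref{lemmareduced} this family is dominated by a compact manifold $B$ over which the family of leaves $W$ is reduced.

By construction $W$ carries a Weil divisor that is very ample on the fibres over a non-empty open set. Its direct image defines a meromorphic map to a space projective over $B$, and this map is an embedding over a dense Zariski open subset of $B$. By Hironaka's Chow lemma \cite{Hir75} there is a resolution $\nu\colon W'\to W$ that is projective over $B$ and an isomorphism over a dense Zariski open subset of $B$. Removing a subset of codimension two from $W^\circ$, we regard $W^\circ$ as an open subset of $W'$.

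We write $q$ for all maps to $B$, and omit pull-backs from $X$. Fix a relatively very ample line bundle $A$ on $W'$ that embeds the general fibre projectively normally. It has a smooth metric of curvature $\ge\omega_{W'}-Cq^*\omega_B$ for a Hermitian metric $\omega_{W'}$ and a constant $C$.

{\em Step 2. The metric on $P$ is flat and $G=0$.}
As $N$ is nef, $mN+A$ has a smooth metric of curvature $\ge-Cq^*\omega_B$ for every $m$. The bundle $m(K_{W'/B}+N)+A$ restricts to $A$ on the general fibre. By Theorem \ref{thmPT} it has a metric of curvature $\ge-Cq^*\omega_B$. Dividing by $m$ and passing to a limit, we obtain a metric on $K_{W'/B}+N$ with curvature $\Theta\ge0$.

The relation \eqref{eqpfaff} extends to
$$
K_{W'/B}+N+P=E_+-E_-,
$$
where $E_\pm$ are effective without common components, $E_+$ is $\nu$-exceptional, and $E_-|_{W^\circ}=G$. If $\Theta_P$ is the curvature of $P$ on $W'$, then
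$$
\Theta+\Theta_P+[E_-]-[E_+]=dd^cu
$$
for a function $u$ that is plurisubharmonic outside $E_+$. It induces a plurisubharmonic function on the compact normal space $W$, so it is constant. Thus $E_-=0$, and $\Theta_P$ is supported on $E_+$. The weights of $p^*P$ are therefore pluriharmonic outside a subset of codimension two, hence on all of $W$. As $p$ is proper and surjective, the weights of $P$ are pluriharmonic.

From now on we replace $N$ by $\det\sF$. It is nef, and it equals $-K_{W/B}$ on $W^\circ$.

{\em Step 3. Positivity.}
Let $V_j=q_*\bigl((\nu_*\sO(jA))^{**}\bigr)$. This sheaf is reflexive, because $W\to B$ is equidimensional. Its sections are the sections of $jA$ on $W^\circ$. Fix $j\ge1$, put $k=\rk V_j$, and let $\theta$ be the curvature of a smooth metric on $\det V_j$. We claim that
\begin{equation}\label{eqclaim}
V_1^{\otimes k}\succeq\theta/j,
\end{equation}
where the tensor power is understood reflexively.

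Let $W_k^\circ$ be the $k$-fold fibre product of $W^\circ$ over $B$. Let $W_k\supset W_k^\circ$ be a resolution, projective over $B$, of the main component of the $k$-fold fibre product of $W'$. Denote by $A_k$, $N_k$ and $\omega_k$ the sums of the pull-backs of $A$, $N$ and $\omega_{W'}$ from the $k$ factors. The inclusion $\det V_j\subset V_j^{\otimes k}$ defines a non-zero meromorphic section of $jA_k-q^*\det V_j$, whose polar divisor $D$ is disjoint from $W_k^\circ$. So $L=A_k+D$ has singular metrics with weights $\varphi_1,\varphi_2$ such that
$$
dd^c\varphi_1\ge q^*\theta/j,\qquad dd^c\varphi_2\ge\omega_k-kCq^*\omega_B.
$$
Given $0<\delta<1$, put $\varphi=(1-\delta)\varphi_1+\delta\varphi_2$. Choose $m$ so large that $e^{-\varphi/m}$ is locally integrable, and then a smooth metric on $N_k$ with curvature $\ge-(\delta/m)\omega_k$. Theorem \ref{thmPT} gives
$$
q_*\bigl(m(K_{W_k/B}+N_k)+L\bigr)\succeq(1-\delta)\theta/j-\delta kC\omega_B .
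$$

On $W_k^\circ$ the line bundle on the left is $A_k$. So the direct image is generically isomorphic to $V_1^{\otimes k}$. To see that this isomorphism has no poles, let $b$ be a general point of a prime divisor $\Delta\subset B$. The fibre of $V_1$ at $b$ injects into $H^0(W^\circ_b,A)$, because $q^*\Delta$ is reduced and a section vanishing on it is divisible by the equation of $\Delta$. Thus evaluation along finitely many local sections of $W^\circ\to B$ trivialises $V_1$ near $b$. Evaluation along their products shows that a section of $A_k$ on $W_k^\circ$ has holomorphic coefficients in $V_1^{\otimes k}$. We obtain a generically surjective morphism to $V_1^{\otimes k}$, and \eqref{eqclaim} follows as $\delta\to0$.

{\em Step 4. Numerical flatness.}
Put $\rho=\rk V_1$ and $E_j=V_{j\rho}\otimes(\det V_1)^{-j}$. By \eqref{eqclaim} we have $V_1^{\otimes\rho}\otimes(\det V_1)^{-1}\succeq0$. The $j$-th tensor power of this sheaf maps generically onto $E_j$, so $E_j\succeq0$. Taking slopes in \eqref{eqclaim} gives $\mu(V_j)\le j\mu(V_1)$ for all $j$, so $\deg E_j\le0$. By Proposition \ref{propcriterion}, all $E_j$ are numerically flat.

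By Corollary \ref{corabelian} the maps $S^jE_1\to E_j$ are surjective with numerically flat kernels. Hence $W^\flat=\operatorname{Proj}\bigoplus_jE_j$ is a numerically flat family, flat over $B$. By Proposition \ref{propisom}, with $S$ a point, all its fibres are isomorphic to the general fibre of $W$. So it is smooth and locally trivial. Since $A$ is relatively very ample on $W'$, the natural map $W^\circ\to W^\flat$ is an open embedding.

{\em Step 5. Conclusion.}
Proposition \ref{propregular} shows that $\sF$ is regular, and that its leaves are the fibres of $g$ and are \'etale quotients of $R$. As $\chi(\sO_R)=1$, they are isomorphic to $R$, which is simply connected. By Reeb's stability theorem a small transversal meets every leaf at most once. So it maps isomorphically onto an open subset of the normal space $Z$. Thus $Z$ is a manifold and $g$ is smooth.

The local system $R^2g_*\Z$ is the relative Picard sheaf of $g$. By Proposition \ref{propflat} and continuity, the K\"ahler classes of $\omega$ on the fibres form a flat section of $R^2g_*\R$. Approximating it by a rational flat section and taking a multiple, we get relatively very ample line bundles $A_i$ over the members of an open cover of $Z$, locally isomorphic over the overlaps. Let $e=\rk g_*A_i$. Units on $Z$ act trivially on $eA_i-g^*\det g_*A_i$, so these bundles glue to a $g$-ample line bundle. We can therefore repeat Steps 3 and 4 with $B=Z$ and $W^\circ=W'=X$. This shows that $g$ is a numerically flat family.
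\end{proof}

{\bf Attribution.} The use of $m(K+N)$ and of the determinant section in Step 3 follows \cite{Cao19,CH19}. The fibre product trick goes back to Viehweg; see also \cite{CP17}.

\section{Proof of Theorems \ref{thmmain} and \ref{thmrelative}}

We begin with the relative version of Theorem \ref{thmMWWZ} over a Zariski open set.

\begin{lemma}\label{lemmaMRC}
In Setup \ref{setup}, suppose that the smooth fibres have nef anticanonical bundle. Then there is a space $Z$ as in Setup \ref{setupleaves} such that, over $Y^1$, the fibres of $g$ are rationally connected and the fibres $Z_y$ of $h$ are K\"ahler with $c_1(Z_y)=0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thmMWWZ} to a smooth fibre $F$. The normal bundle in $X$ of a fibre $R$ of $F\to S$ is an extension of trivial bundles. Since $H^1(\sO_R)=0$, it is trivial and has no $H^1$. By Kodaira's theorem \cite{Kod62}, the deformations of these fibres form a manifold $Z_U$ and give smooth fibrations $f^{-1}(U)\to Z_U\to U$ over a neighbourhood $U$ of $f(F)$. Let $Z$ be the normalisation of the component of $\mathcal B(X/Y)$ containing $Z_U$. It is compact by Corollary \ref{corcompact}.

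A general member of $Z$ is smooth with trivial normal bundle, and it is rationally connected by deformation invariance. So two general points on it are joined by a rational curve on which $T_X$ is globally generated. If the member lies over $U$, the pull-back of $T_{Z_U}$ to such a curve is globally generated of degree zero, hence trivial. Thus the curve is contracted, and the member belongs to $Z_U$. As $Z_U$ is proper over $U$, it is the whole preimage of $U$ in $Z$.

The loci where $\overline W\to X$ is not an isomorphism, or where $g$ or $h$ is not smooth, have analytic images in $Y$ that miss $U$. This gives $Y^1$. For $y\in Y^1$ the manifold $Z_y$ is a deformation of $S$, and $g_*(s(y)^{r+1})$ is a K\"ahler class on it.
\end{proof}

For some $m$, the bundles $mK_{Z_y}$ with $y\in Y^1$ are all trivial \cite{Bea83}. Give a generator $\sigma$ the constant norm $(\int_{Z_y}|\sigma|^{2/m})^{m/2}$. This defines the \emph{canonical metric} on $K_{Z/Y}$ over $Y^1$. The class $g_*(s^{r+1})$ is flat, so the family is polarised. Hence the curvature of the canonical metric is a positive multiple of the pull-back of the Weil--Petersson form \cite{Tia87,FS90}. It is semipositive, and vanishes only where the Kodaira--Spencer map does.

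\begin{lemma}\label{lemmahodge}
Let $Y'$ and $Z'$ be resolutions of $Y$ and $Z$ such that $h'\colon Z'\to Y'$ is holomorphic. The canonical metric extends to a singular metric on $K_{Z'/Y'}$ with semipositive curvature.
\end{lemma}

\begin{proof}
Let $\sG=\ker dh'$. Then $K_{Z'/Y'}+\det\sG$ is the effective divisor along which the top exterior power of $dh'$ vanishes. So it suffices to extend the metric to $-\det\sG$, and we may ignore the singular locus of $\sG$, which has codimension at least two. In a foliation chart with leafwise volume form $dw$, the weight is
$$
\log\frac{|\sigma/dw^{m}|^{2/m}}{\int_{Z_y}|\sigma|^{2/m}} .
$$
The plaques are polydiscs of fixed size contained in the fibres. By the mean value inequality the weight is locally bounded above, so it extends as a plurisubharmonic function.
\end{proof}

Outside a subset of codimension two, the map $X\dashrightarrow Z'$ is holomorphic, and its differential maps the pull-back of $K_{Z'}$ to the determinant $K_X+\det\sF$ of the conormal sheaf of $\sF$. Thus a semipositively curved singular metric on $K_{Z'}$ induces one on $K_X+\det\sF$. If $Y$ is smooth, the same holds for $K_{Z'/Y}$ and $K_{X/Y}+\det\sF$.

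\begin{proof}[Proof of Theorem \ref{thmrelative}]
{\em Step 1. The rationally connected part.}
Take $Z$ as in Lemma \ref{lemmaMRC}, and put $N=-K_{X/Y}$ and $P=K_{X/Y}+\det\sF$. By Lemma \ref{lemmahodge} we can apply Proposition \ref{propRC}. So $g\colon X\to Z$ is a smooth numerically flat family, and the metric on $P=g^*K_{Z/Y}$ is flat. Its weights are constant on the fibres of $g$. Hence the canonical metric extends to a smooth flat metric on $K_{Z/Y}$.

{\em Step 2. The fibration $h$ satisfies the conditions of Setup \ref{setup}.}
Choose a Hermitian metric $\omega_Z$ with $\omega+f^*\omega_Y\ge g^*\omega_Z$. We have $X\subset\PP(V)$ with $V$ numerically flat. So for every $\varepsilon>0$ the bundle $\sO_X(1)$ has a curvature form $\xi\ge-\varepsilon g^*\omega_Z$. The form $\omega'=g_*(\omega\wedge\xi^r)$ is pluriclosed. Put $d=g_*\xi^r>0$ and $e=g_*(\omega\wedge\xi^{r-1})$, with $e=0$ if $r=0$. These functions do not depend on $\varepsilon$, because $\omega$ is pluriclosed, and $d$ is constant. We have
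$$
\omega'+d\,h^*\omega_Y+r\varepsilon e\,\omega_Z=g_*\bigl((\omega+f^*\omega_Y)\wedge(\xi+\varepsilon g^*\omega_Z)^r\bigr)\ge d\,\omega_Z.
$$
Thus $\omega'+d\,h^*\omega_Y>0$ for small $\varepsilon$.

{\em Step 3. The fibration $h$ becomes a product after base change.}
By Step 1 the Weil--Petersson form vanishes. So $h$ is trivial over a non-empty open set, with fibre $S$. Apply Corollary \ref{corcompact} to $S\times Z\to Y$. The graphs of the isomorphisms $S\to Z_y$ given by a trivialisation lie in a compact component $\mathcal H$ of $\mathcal B((S\times Z)/Y)$. It surjects onto $Y$, and its general member is again the graph of an isomorphism.

The general fibres of $h$ and their limits define an instance of Setup \ref{setupleaves} on the manifold $Z$, with foliation $\sG=\ker dh$. Write $\det\sG=-K_{Z/Y}+D$, with $D$ effective as in Lemma \ref{lemmahodge}. By Lemma \ref{lemmareduced} there is a compact manifold $B$, dominating $\mathcal H$, over which the family of leaves $W$ is reduced. The family of graphs gives a bimeromorphic map $W\dashrightarrow S\times B$, which is an isomorphism over a dense Zariski open subset of $B$.

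A generator $\sigma$ of $mK_S$ pulls back to a holomorphic section of $mK_{W/B}$ on $W^\circ$ that vanishes along every contracted divisor. By \eqref{eqpfaff} we have a morphism $K_{W/B}\to p^*K_{Z/Y}$ on $W^\circ$ with zero divisor $G+p^*D$. By the definition of the canonical metric, the image of $\sigma$ in $p^*(mK_{Z/Y})$ has constant non-zero norm. This metric is smooth, so the image has no zero. Hence no divisor is contracted, $G=0$ and $D=0$.

Proposition \ref{propregular} shows that $W=S\times B$ and that $\sG$ is regular. Since $D=0$, the top exterior power of $dh$ has no zero, so $h$ is smooth. The map $S\times B\to Z\times_YB$ is \'etale and bimeromorphic, hence an isomorphism.

{\em Step 4. Conclusion.}
The map $f=h\circ g$ is smooth, and $X\times_YB$ is a numerically flat family over $S\times B$. By Proposition \ref{propisom} its fibres over $B$ are isomorphic. As $B\to Y$ is surjective, $f$ is locally trivial.
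\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The fibration $X\to Y$ satisfies the conditions of Lemma \ref{lemmaMRC}. Since $Y$ is finite over a torus, it has a K\"ahler resolution $Y'$, and $H^0(Y',K_{Y'})\ne0$. Put $N=-K_X$ and $P=K_X+\det\sF$. By Lemma \ref{lemmahodge}, every non-zero $\tau\in H^0(Y',lK_{Y'})$ defines a semipositively curved singular metric on $K_{Z'}$, hence on $P$. This metric is flat by Proposition \ref{propRC}. For two sections $\tau_1,\tau_2$, the function $\log|\tau_1/\tau_2|$ is thus pluriharmonic on $X$, so $\tau_1/\tau_2$ is constant. Therefore $\kappa(Y')=0$.

The Albanese map of a compact K\"ahler manifold with $\kappa=0$ is a fibration \cite[Thm.~24]{Kaw81}. The map $Y'\to T$ is generically finite onto its image and factors through $\Alb(Y')$, so $\Alb(Y')\to T$ is finite. By the uniqueness of the Stein factorisation, $Y=\Alb(Y')$ is a torus. The universal property of $T$ gives $Y=T$. Now apply Theorem \ref{thmrelative}.
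\end{proof}

\section{Examples}

The two examples of this section prove Theorem \ref{thmexamples}. The first is a quotient of a pluriclosed nilmanifold, similar to those of \cite{FPS04}.

\begin{example}
Let $\Lambda=\Z[i]$, and put $\epsilon=(-1)^{\operatorname{Re}\gamma}$ for $\gamma\in\Lambda$. The maps
$$
(y,x,w,v)\mapsto(y+\gamma,\ \epsilon x+a,\ \epsilon w-\bar ay+c,\ v-\epsilon\bar ax-\bar\gamma y+e),
$$
with $\gamma,a,c,e\in\Lambda$, form a group acting freely, properly and cocompactly on $\C^4$. The quotient $X$ has trivial canonical bundle. The forms $dy$, $dx$,
$$
\phi=dw+\bar x\,dy\qquad\text{and}\qquad\psi=dv+\bar x\,dx+\bar y\,dy
$$
are invariant up to sign. With $\Omega=dx\wedge d\bar x\wedge dy\wedge d\bar y$ we have
$$
\partial\db(\phi\wedge\bar\phi)=d\phi\wedge d\bar\phi=\Omega,\qquad
\partial\db(\psi\wedge\bar\psi)=d\psi\wedge d\bar\psi=-2\Omega.
$$
So $i(dy\wedge d\bar y+dx\wedge d\bar x+2\phi\wedge\bar\phi+\psi\wedge\bar\psi)$ is a pluriclosed metric on $X$.

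Let $f\colon X\to\C/\Lambda$ be the submersion given by $y$. The commutator of the elements $a=1$ and $a=i$ is a non-zero translation in $v$. So every holomorphic map to a torus, from $X$ or from a fibre $X_y$, contracts the elliptic curves in the $v$-direction. The commutator of $\gamma=2$ and $a=1$ shows that a map from $X$ also contracts those in the $w$-direction. It is then affine in $(y,x)$, and it does not depend on $x$ because of the sign $\epsilon$. Hence $f$ is the Albanese map, while
$$
\Alb(X_y)=\C^2/\{(a,\,c-\bar ay)\mid a,c\in\Lambda\}.
$$
For $y=0$ this is an abelian surface. If it is an abelian surface for some $y$, then by Poincar\'e reducibility a line $w=\lambda x$ is rational with respect to the lattice. Taking $a=1$ and $a=i$ gives $\lambda+y\in\Q(i)$ and $\lambda-y\in\Q(i)$, so $y\in\Q(i)$. Thus the fibres of $f$ are not all isomorphic.
\end{example}

\begin{example}
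Let $\zeta=e^{2\pi i/3}$, $\Lambda=\Z[\zeta]$, $E=\C/\Lambda$ and $S=E\times E$. Let $Q\subset\PP^3$ be the cubic surface $u^3=t_0^3+t_1^3+t_2^3$, and put $L=\sO_Q(1)=-K_Q$. Let $R=\PP(\sO\oplus L)$ be the compactification of the total space of $L$, with fibre coordinate $w$. On $\C^3\times R$ consider the automorphisms
\begin{align*}
(y,x,z,w)&\mapsto(y,\ x+a,\ z+b,\ w+(\bar b-y\bar a)u),&&a,b\in\Lambda,\\
(y,x,z,w)&\mapsto(y+\gamma,\ x,\ z+\bar\gamma x,\ w),&&\gamma\in\Lambda,
\end{align*}
which are the identity on $Q$. Conjugation by $\gamma$ sends $(a,b)$ to $(a,b+\bar\gamma a)$. So they generate a group $\Lambda^2\rtimes\Lambda$, and the quotient is a compact sixfold $M$. We have $M=\PP(V)$ over $Z\times Q$. Here $Z$ is an $S$-bundle over $E$ with trivial canonical bundle, and $V$ is an extension of $\sO$ by $L$. Extensions of nef bundles are nef \cite[Prop.~1.15]{DPS94}, so $-K_M=\sO_M(2)$ is nef.

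Multiplying $x$, $z$ and $u$ by $\zeta$, and fixing $y$, $w$ and the $t_i$, defines an automorphism $\rho$ of order three of $M$. Its fixed locus is given by $u=0$ and $(x,z)\in S^\rho$. It is smooth over $E$ and has codimension three, with normal weights $(\zeta,\zeta,\zeta)$. Let $X$ be the quotient by $\rho$ of the blow-up of this locus. Then $X$ is smooth and $X\to M/\rho$ is crepant. Nefness descends under finite surjective maps \cite[Prop.~1.8]{DPS94}, so $-K_X$ is nef.

The map $f\colon X\to E$ given by $y$ is smooth and locally projective. The surface $S/\rho$ is rational: its minimal resolution has irregularity zero, and its canonical class is the negative of a non-zero effective $\Q$-divisor. A fibre of $f$ maps onto $S/\rho$ with general fibre $R$, so it is rationally connected \cite{GHS03}. Hence $f$ is the Albanese map.

Suppose that $f$ is trivial over a small disc $U$. Then $\partial_y$ lifts to a holomorphic vector field on $X_U$. By Hartogs' theorem it lifts to $M_U$, and so to a $\Lambda^2$-invariant vector field on $U\times\C^2\times R$. As $Q$ has no non-zero vector fields and $H^0(Q,L^{-1})=0$, this field has the form
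$$
\partial_y+\alpha(y)\partial_x+\beta(y)\partial_z+(\lambda w+\sigma)\partial_w,
$$
where $\lambda$ and $\sigma$ are holomorphic functions of $(y,x,z)$ with values in $\C$ and $H^0(Q,L)$. Fix $y$. Invariance means that $\lambda$ is constant and
$$
\sigma(x+a,z+b)-\sigma(x,z)=-\bigl(\lambda(\bar b-y\bar a)+\bar a\bigr)u\qquad\text{for all }a,b\in\Lambda.
$$
The derivatives of $\sigma$ are periodic, so the left hand side is $\C$-linear in $(a,b)$. The right hand side is antilinear and not zero. This contradiction shows that $f$ is not locally trivial.
\end{example}

\begin{thebibliography}{MWWZ}

\bibitem[AD13]{AD13} C.~Araujo, S.~Druel, \emph{On Fano foliations}, Adv. Math. 238 (2013).

\bibitem[Bar75]{Bar75} D.~Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975.

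\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[Cao19]{Cao19} J.~Cao, \emph{Albanese maps of projective manifolds with nef anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[CCM21]{CCM21} F.~Campana, J.~Cao, S.~Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021).

\bibitem[CDM26]{CDM26} J.~Cao, Y.~Deng, S.~Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

\bibitem[CH17]{CH17} J.~Cao, A.~H\"oring, \emph{Manifolds with nef anticanonical bundle}, J. Reine Angew. Math. 724 (2017); arXiv:1305.1018.

\bibitem[CH19]{CH19} J.~Cao, A.~H\"oring, \emph{A decomposition theorem for projective manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).

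\bibitem[Chi14]{Chi14} I.~Chiose, \emph{Obstructions to the existence of K\"ahler structures on compact complex manifolds}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[Chi16]{Chi16} I.~Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. 26 (2016).

\bibitem[CP17]{CP17} J.~Cao, M.~P\u aun, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. 207 (2017).

\bibitem[DP04]{DP04} J.-P.~Demailly, M.~P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. 159 (2004).

\bibitem[DPS94]{DPS94} J.-P.~Demailly, T.~Peternell, M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem[Dru17]{Dru17} S.~Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[FG65]{FG65} W.~Fischer, H.~Grauert, \emph{Lokal-triviale Familien kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II (1965).

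\bibitem[FGSW]{FGSW} X.~Fu, B.~Guo, J.~Song, J.~Wang, \emph{Fundamental groups of compact K\"ahler varieties with nef anti canonical bundle}, arXiv:2602.07420.

\bibitem[Fis76]{Fis76} G.~Fischer, \emph{Complex analytic geometry}, Lecture Notes in Math. 538, Springer, 1976.

\bibitem[FPS04]{FPS04} A.~Fino, M.~Parton, S.~Salamon, \emph{Families of strong KT structures in six dimensions}, Comment. Math. Helv. 79 (2004).

\bibitem[FS90]{FS90} A.~Fujiki, G.~Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem[GR55]{GR55} H.~Grauert, R.~Remmert, \emph{Zur Theorie der Modifikationen I}, Math. Ann. 129 (1955).

\bibitem[Hir75]{Hir75} H.~Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

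\bibitem[Iva04]{Iva04} S.~Ivashkovich, \emph{Extension properties of meromorphic mappings with values in non-K\"ahler complex manifolds}, Ann. of Math. 160 (2004).

\bibitem[Kaw81]{Kaw81} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981).

\bibitem[KM98]{KM98} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kod62]{Kod62} K.~Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. 75 (1962).

\bibitem[Lam99]{Lam99} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier 49 (1999).

\bibitem[MW23]{MW23} S.~Matsumura, X.~Wu, \emph{Compact K\"ahler three-folds with nef anti-canonical bundle}, arXiv:2304.03163.

\bibitem[MWWZ]{MWWZ} S.~Matsumura, J.~Wang, X.~Wu, Q.~Zhang, \emph{Beauville--Bogomolov--Yau decomposition for K\"ahler generalized pairs}, arXiv:2506.23218.

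\bibitem[NW23]{NW23} P.~Naumann, X.~Wu, \emph{Albanese map for K\"ahler manifolds with nef anticanonical bundle}, arXiv:2310.06695.

\bibitem[Pop16]{Pop16} D.~Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. 364 (2016).

\bibitem[PT18]{PT18} M.~P\u aun, S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).

\bibitem[Sch61]{Sch61} G.~Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961).

\bibitem[Ste21]{Ste21} J.~Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. (2021).

\bibitem[Tia87]{Tia87} G.~Tian, \emph{Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric}, in: Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[Wan21]{Wan21} J.~Wang, \emph{On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. 30 (2021).

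\bibitem[Wu20]{Wu22} X.~Wu, \emph{Pseudo-effective and numerically flat reflexive sheaves}, arXiv:2004.14676.

\bibitem[Wu21]{Wu21} X.~Wu, \emph{On compact K\"ahler manifold with strongly pseudo-effective tangent bundle}, arXiv:2110.02931.

\end{thebibliography}

\end{document}
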